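\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Limit Law for Quantum Ratchets on Maximally Uniform States: Gaussian Fluctuations and Memory of the Planck Cell}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The current of a quantum chaotic ratchet over maximally uniform initial states has been predicted to be Gaussian, with variance $D\hbar^2/(2\pi^2)$ for every shape of the Planck cell, where $D$ is the classical diffusion coefficient. We determine its limit law rigorously for generalized kicked Harper models with normal diffusion, under a static random perturbation whose classical effect vanishes. The prediction is \emph{exact}, prefactor included, when both sides of the cell shrink with $\hbar$. Otherwise the current contains an additional classical term of the same order, which can double the variance. Without any perturbation, we prove a sum rule over cell shapes and deduce that the prediction \emph{cannot} hold for all shapes if $D$ exceeds its quasilinear value.
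\end{abstract}

\maketitle

A basic question about a quantized chaotic system is which classical quantities still govern its transport at times long enough to resolve the spectrum. These times lie far beyond the range in which wave packets follow classical orbits, so most available answers rest on heuristic arguments and numerical tests.

Hamiltonian ratchets pose this question sharply. A uniform classical ensemble has no mean current under an unbiased force \cite{hr}, yet the quantized system can carry one even if its classical limit is fully chaotic \cite{gb}. Dana \cite{d08} proposed to measure this effect on Zak states \cite{zak}, which are uniform on a lattice with one point per Planck cell. For $\hbar=2\pi/N$, he estimated the variance of the current over these states as
\begin{equation}
(\Delta I)^2\sim 2D/N^2,  \label{dana}
\end{equation}
whatever the shape of the cell. He later argued that the distribution is Gaussian \cite{d10}. Both estimates were tested numerically. They are obtained by stopping the classical evolution at a break time of order $N$, which does not fix the prefactor, and to our knowledge neither has been proved. The current is a sum of $N$ band velocities weighted by overlap intensities. Semiclassical theory relates the variance of one velocity to $D$ \cite{fp}, and the velocity--intensity correlation to sums of classical correlations \cite{tom}. Gaussian laws for single diagonal matrix elements have been proved for Wigner matrices \cite{ces} and for random eigenbases of Walsh baker maps \cite{shou}. Such laws do not determine the current, which involves all the eigenvectors at once and is expected to be about $\sqrt N$ times smaller than one velocity.

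In this paper, we obtain two rigorous results. The first concerns the deterministic system. It is a sum rule over cell shapes [Eq. (\ref{sum}) below], with an inequality showing that Rel. (\ref{dana}) cannot in general hold for all shapes. The second, our main result, is the full limit distribution of the current for a weakly randomized quantization of any kicked Harper model with normal diffusion [Eq. (\ref{main}) below]. The quantity $NI$ is the sum of a Gaussian variable of variance exactly $2D$ and an independent classical \emph{memory term}. This term vanishes when both sides of the cell shrink, which establishes the predictions of Refs. \cite{d08,d10} in that setting. It is nonzero for position combs whenever $D>0$.

We first specify the systems and the states. Let $\hat U=\exp[-iT(\hat p)/\hbar]\exp[-iV(\hat x)/\hbar]$, where $T$ and $V$ are real $2\pi$-periodic functions with Lipschitz derivatives, and put $F=-V'$. The classical map $\Phi$ is $p'=p+F(x)$, $x'=x+T'(p')$. Write $\langle f\rangle$ for the uniform average on the torus and $\Delta p_s=\sum_{t=0}^{s-1}F\circ\Phi^t$. Our \emph{only} dynamical assumption is that
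\begin{equation}
D=\lim_{s\to\infty}\frac{\langle(\Delta p_s)^2\rangle}{2s}  \label{D}
\end{equation}
exists and is finite. Its quasilinear value is $D_{\rm ql}=\langle F^2\rangle/2$, which we take to be nonzero. For example, (\ref{D}) holds if $F(y)=T'(y)=\alpha(\pi/2-|y-\pi|)$ on $[0,2\pi]$, with $\alpha$ a large multiple of $4$. Indeed, correlations of $C^1$ functions, and by smoothing of Lipschitz ones, then decay exponentially \cite{elm}.

For $\hbar=2\pi/N$, the system splits into Bloch fibers labeled by $\theta\in[0,1)^2$. A fiber consists of amplitudes on the momenta $\hbar(l+\theta_2)$ satisfying $\phi(l+N)=e^{-2\pi i\theta_1}\phi(l)$. We identify it with $\mathbb C^N$ by taking $0\le l<N$. Let $\mathsf p$ be the diagonal matrix of these momenta, and let $\mathsf x$ have eigenvalues $x_m=\hbar(m+\theta_1)$, $0\le m<N$, with eigenvectors $N^{-1/2}e^{-ilx_m}$. Then $\hat U$ acts as $M_0=e^{-iT(\mathsf p)/\hbar}e^{-iV(\mathsf x)/\hbar}$. We use $\tau=N^{-1}\tr$ and $\|A\|_2^2=\tau(A^*A)$, while $\|A\|$ is the operator norm. The $N^2$ matrices $E_{\bf n}=e^{in_1\mathsf x}e^{in_2\mathsf p}$, with ${\bf n}$ taken modulo $N$, are orthonormal for $\|\cdot\|_2$.

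A factorization $N=N_1N_2$ defines a Planck cell with sides $2\pi/N_1$ and $2\pi/N_2$. For ${\bf w}$ in this cell, the maximally uniform state $\psi_{\bf w}$ is the joint eigenstate of $e^{iN_1\hat x}$ and $e^{iN_2\hat p}$ with eigenvalues $e^{iN_1w_1}$ and $e^{iN_2w_2}$. The $N$ states with ${\bf w}/\hbar\equiv\theta$ modulo $1$ form an orthonormal basis of the fiber $\theta$. The cases $N_1=1$ and $N_2=1$ give position combs and momentum combs, respectively.

The current in the $p$ direction is the average of the band velocities with the overlap intensities as weights \cite{d08}. For a fiber matrix $M(\theta)$, the velocity operator is $J=-iM^*\partial M/\partial\theta_1$, so that
\begin{equation}
I({\bf w})=\langle\psi_{\bf w},\bar J\psi_{\bf w}\rangle,\qquad \bar J=\lim_{s\to\infty}\frac1s\sum_{t=0}^{s-1}M^{-t}JM^t .  \label{I}
\end{equation}
For $M=M_0$, the identity $\partial_{\theta_1}f(\mathsf x)=\hbar f'(\mathsf x)-i[\mathsf p,f(\mathsf x)]$ gives
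\begin{equation}
J=F(\mathsf x)+\mathsf p-M_0^*\mathsf pM_0 .  \label{J}
\end{equation}
Thus $\|J\|$ is bounded and $\tr J=\sum_mF(x_m)$. This trace has zero mean over $\theta$, so $I({\bf w})$ has zero mean over the cell. It equals $\int_0^{2\pi}F'(x)(\{x/\hbar-\theta_1\}-1/2)\,dx$, where $\{\cdot\}$ is the fractional part. By the Riemann--Lebesgue lemma, $\tr J\to0$ uniformly in $\theta$.

We now derive the sum rule, taking $N$ prime and admitting oblique cells. Each of the $N+1$ lines $\ell$ through the origin of $\mathbb Z_N^2$ gives commuting translations $E_{\bf n}$, ${\bf n}\in\ell$. Together with the periods of the system, they generate a lattice of cell area $2\pi\hbar$, and their joint eigenstates are the maximally uniform states of that lattice. These $E_{\bf n}$ span the matrices diagonal in that eigenbasis. Hence the mean of $I^2$ over the basis is $\sum_{{\bf n}\in\ell}|\tau(E_{\bf n}^*\bar J)|^2$. Every ${\bf n}\ne0$ lies on exactly one line, which is the completeness property of mutually unbiased bases \cite{wf}. Parseval's identity then gives the exact result
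\begin{equation}
\frac1{N+1}\sum_\ell(\Delta I)^2_\ell=\frac{\sigma^2}{N+1}+\frac{\int d\theta\,(\tr J)^2}{N(N+1)},  \label{sum}
\end{equation}
where $\sigma^2=\int d\theta\,\tau(\bar J^2)$ is the mean square band velocity. The last term is zero if $V$ is a trigonometric polynomial of degree less than $N$. The ratio $\sigma^2/(\Delta I)^2\approx N$ found numerically in Ref. \cite{d08} is then exactly $N+1$ for the shape-averaged variance.

By (\ref{J}), $\bar J$ is also the time average of $F(\mathsf x)$. Time averaging is an orthogonal projection, so $\tau(\bar J^2)=\tau(F(\mathsf x)\bar J)$. Evaluating this trace on position combs and using the Cauchy--Schwarz inequality gives $\sigma^2\le\sqrt{2D_{\rm ql}}\,(\Delta I)_{\rm pos}$. Let $R=(N\Delta I)^2/(2D_{\rm ql})$, and let $R_{\rm av}$ be its average over $\ell$. Then (\ref{sum}) yields
\begin{equation}
R_{\rm av}\le\sqrt{R_{\rm pos}}+o(1).  \label{nogo}
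\end{equation}
Relation (\ref{dana}) says that $R\to D/D_{\rm ql}$. If $D>D_{\rm ql}$, it therefore cannot hold uniformly over these $N+1$ shapes.

To obtain the full distribution, we add two kinds of static disorder. The first acts inside $k^2$ small boxes of phase space. Cut $0\le l<N$ into $k$ consecutive strips of sizes $N/k+O(1)$. Let $e^{i\mathsf x'}$, with $0\le\mathsf x'<2\pi$, be the direct sum of the cyclic shifts $l\to l+1$ of the strips. A box projector $P_a$ is the product of a strip projector and the spectral projector of $\mathsf x'$ for one of $k$ equal intervals. Its rank is $n_a\sim N/k^2$. Let $B_1$ and $B_2$ be Haar distributed on the group $\prod_a\mathrm U(n_a)$ of unitaries commuting with all the $P_a$. The second kind is $Q=(r+W_0)(1+rW_0)^{-1}$, where $0<r<1$ and $W_0$ is Haar distributed on $\mathrm U(N)$. Since $\E Q=r$, we have $\E\|Q-1\|_2^2=2(1-r)$. With $B_1$, $B_2$, and $Q$ independent, we take
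\begin{equation}
M(\theta)=B_1QM_0(\theta)B_2 .  \label{M}
\end{equation}
The same three matrices act at every kick and in every fiber. The system is thus still unitary and periodic in time and phase space, and its current is given by (\ref{I}). We shall let $N\to\infty$ and then remove the disorder by letting $k\to\infty$ and $r\to1$.

Put $B=B_2B_1$ and $U=B_2MB_2^*=BQM_0$, so that $U$ is independent of $B_2$. From now on, $J$ is the matrix (\ref{J}) and a bar denotes the time average under $U$. Then
\begin{equation}
I({\bf w})=\langle B_2\psi_{\bf w},\bar JB_2\psi_{\bf w}\rangle .  \label{IB}
\end{equation}
For the moment $k$, $r$, and $\theta$ are fixed. Constants may depend on $k$ and $r$, but not on $\theta$. An \emph{observable} is a deterministic Hermitian matrix $A$ with $\|A\|=O(1)$ and $\tr A=O(1)$. We use the following concentration inequality \cite{mm}. If $f$ is a real function of independent Haar unitaries of sizes at least $n$, and is $\lambda$-Lipschitz in the unnormalized Hilbert--Schmidt metric, then
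\begin{equation}
\mathbb P(|f-\E f|>s)\le2\exp[-ns^2/(12\lambda^2)].  \label{conc}
\end{equation}

The first step is to compute traces involving $U_B=BM_0$. Define $\Pi A=\sum_an_a^{-1}\tr(P_aA)P_a$ and $\mathcal EA=M_0^*(\Pi A)M_0$. Let $A$ and $A'$ be deterministic with bounded norm. The law of $B$ is unchanged by a global phase. Hence $\tr(AU_B^t)$ has zero mean for $t\ne0$, and by (\ref{conc}) each of its $L^q$ norms is $O(|t|)$. For fixed $t\ge1$, put $\Gamma=U_B^tA'U_B^{-t}$. By Haar invariance, the variation of any polynomial under $\delta B=e_{ij}B$, $\delta B^*=-B^*e_{ij}$ has zero mean, where $e_{ij}$ is a matrix unit inside box $a$. Applying this to $(\Gamma A)_{ij}$ and summing over $i,j$ gives the usual loop equation,
\[
\E\sum_{s=0}^{t-1}\left[\tr(P_aU_B^s)\tr(P_aU_B^{-s}\Gamma A)-\tr(P_a\Gamma U_B^s)\tr(P_aU_B^{-s}A)\right]=0 .
\]
Each term with $s\ge1$ has expectation $O(N)$. If $\Pi A=0$, the term $s=0$ is $n_a\tr(P_a\Gamma A)$, so that $\E\tau(\Gamma A)=O(1/N)$. For general $A$, we apply this to $A-\Pi A$ and use $U_B^{-1}(\Pi A)U_B=\mathcal EA$. Induction on $t$ gives $\E\tau(U_B^{-t}AU_B^tA')=\tau[(\mathcal E^tA)A']+O(1/N)$.

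Now let $S=rU_B$ and write $Z=i(1+S)(1-S)^{-1}=X+iY$, with $X$ and $Y$ Hermitian. The norms of $X$, $Y$, and $Y^{-1}$ are at most $(1+r)/(1-r)$, and $Y=\sum_{t\in\mathbb Z}r^{|t|}U_B^t$ is positive. The quantity $\tau(U_B^sAU_B^tA)$ has zero mean unless $s=-t$, and fluctuates by $O[(|s|+|t|)/N]$. For an observable $A$ we therefore have, in every $L^q$ with $q<\infty$,
\begin{equation}
\tau(Y)=1+O(1/N),\qquad\tau(YA)=O(1/N),\qquad\tau(YAYA)=\tau(A\,\mathcal GA)+o(1).  \label{traces}
\end{equation}
Here $\mathcal G=1+\sum_{t\ge1}r^{2t}(\mathcal E^t+\mathcal E^{*t})$, and $\mathcal E^*A=\Pi(M_0AM_0^*)$ is the adjoint of $\mathcal E$.

The second step is an exact representation of $U$. The density of $Q$ relative to Haar measure is the Poisson kernel, proportional to $|\det(Q-r)|^{-2N}$. The Cayley transform $C=i(1+W)(1-W)^{-1}$ of a Haar unitary $W$ has density proportional to $|\det(C-i)|^{-2N}$ \cite{br}. Given $B$, the density of $U$ is thus proportional to $|\det(U-S)|^{-2N}$. For $H=i(1+U)(1-U)^{-1}$, one has
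\begin{equation}
U-S=2i(H+i)^{-1}(H-Z)(Z+i)^{-1}.  \label{US}
\end{equation}
So $H$ has density proportional to $|\det(H-Z)|^{-2N}$. This means that
\begin{equation}
H=X+Y^{1/2}CY^{1/2}=X+\sum_lc_l\,\eta_l\eta_l^*,\qquad\eta_l=Y^{1/2}\xi_l,\quad c_l=-\cot(\alpha_l/2),  \label{H}
\end{equation}
where $e^{i\alpha_l}$ and $\xi_l$ are the eigenvalues and eigenvectors of a Haar unitary $W$ independent of $B$. The $\xi_l$ form a Haar basis independent of the $\alpha_l$. The $\alpha_l$ have density $N/2\pi$ and pair density at most $(N/2\pi)^2$.

Let $u_j$ be the eigenvectors of $U$, whose spectrum is almost surely simple. For a continuous function $f$ of unit vectors modulo phase, we claim that
\begin{equation}
\frac1N\E\sum_jf(u_j)=\E\left[\|\eta\|^2f(\eta/\|\eta\|)\right],\qquad\eta=Y^{1/2}\xi,  \label{one}
\end{equation}
with $\xi$ uniform on the unit sphere. The measure on the right is of the type introduced in Ref. \cite{jrw}. To prove (\ref{one}), fix $N$, restrict the sum to eigenvalues of $H$ of modulus above $\kappa$, and let $\kappa\to\infty$. Since $e^{i\gamma}U$ has the same law as $U$ for every $\gamma$, the restriction multiplies the expectation by a factor asymptotic to $2/(\pi\kappa)$. On the other hand, such an eigenvalue requires some $|c_l|$ to be at least of order $\kappa$. The probability that a second one also exceeds $\sqrt\kappa$ is $O(\kappa^{-3/2})$. Otherwise $H=c_l\eta_l\eta_l^*+O(\sqrt\kappa)$ has one large eigenvalue, $c_l\|\eta_l\|^2+O(\sqrt\kappa)$, whose eigenvector tends to $\eta_l/\|\eta_l\|$. At fixed $\eta$, the mean number of $l$ with $|c_l|>\kappa/\|\eta\|^2$ is asymptotic to $2N\|\eta\|^2/(\pi\kappa)$. This proves (\ref{one}).

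For an observable $A$, put $y_j=\sqrt N\langle u_j,Au_j\rangle$. By (\ref{conc}) and (\ref{traces}), $\langle\eta,A\eta\rangle=O(N^{-1/2})$ in every $L^q$. Hence
\begin{equation}
\frac1N\E\sum_j|y_j|^q=O(1)\quad\text{for every }q\ge1 .  \label{mom}
\end{equation}
In particular, $\E\|\bar A\|^4=O(1/N)$.

The third step gives the joint law of neighboring eigenvectors. Fix $L\ge1$ and consider the arc $[-\pi L/N,\pi L/N]$. Let $\nu$ and $\nu'$ be the numbers of eigenphases of $U$ and of $W$ in it. Both have mean $L$, and $\nu'$ has variance at most $L$. We write $\tilde O$ for bounds that hold up to powers of $\ln N$, with constants depending on $L$. By (\ref{conc}), (\ref{traces}), and the densities of the $\alpha_l$, the following hold with probability tending to $1$, for any fixed finite set of observables:

(a) $\langle\eta_l,\eta_{l'}\rangle-\delta_{ll'}$ and $\langle\eta_l,A\eta_{l'}\rangle$ are $\tilde O(N^{-1/2})$ for all $l,l'$.

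(b) $\sum_l|c_l|\le N\ln^2N$ and $\nu'\le\ln N$.

(c) Each $\alpha_l$ in the arc is at least $1/(N\ln N)$ away from the other $\alpha_{l'}$ and from the ends of the arc.

By (a) and (b), $\|(H-c_l)\eta_l\|=\tilde O(N^{1/2})$ for every $l$. Take $\alpha_l$ in the arc, so that $|c_l|$ is at least of order $N$. Then $H$ has an eigenvalue $h_l=c_l+\tilde O(N^{1/2})$, with an eigenvector which we call $u_l$. By (c), $c_l$ is separated from the other $c_{l'}$ and from $\pm\cot(\pi L/2N)$ by at least a constant times $N/\ln N$. The $h_l$ are therefore distinct and correspond to eigenphases of $U$ in the arc. The relation $(h_l-c_{l'})\langle\eta_{l'},u_l\rangle=\langle(H-c_{l'})\eta_{l'},u_l\rangle$ gives $\langle\eta_{l'},u_l\rangle=\tilde O(N^{-1/2})$ for all $l'\ne l$. In the eigenvalue equation
\[
u_l=h_l^{-1}Xu_l+\sum_{l'}h_l^{-1}c_{l'}\langle\eta_{l'},u_l\rangle\,\eta_{l'},
\]
the first term is $O(1/N)$, and the moduli of the coefficients with $l'\ne l$ sum to $\tilde O(N^{-1/2})$. With a suitable phase for $u_l$, normalization and (a) now give
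\begin{equation}
u_l=\eta_l+\tilde O(N^{-1/2}),\qquad y_l=\sqrt N\langle\eta_l,A\eta_l\rangle+\tilde O(N^{-1/2}).  \label{loc}
\end{equation}

We have found that $\nu\ge\nu'$ with probability tending to $1$. Since the means agree and $\nu'$ has bounded variance, $\E|\nu-\nu'|=2\E(\nu'-\nu)_+\to0$. Thus, with probability tending to $1$, (\ref{loc}) describes \emph{all} the eigenvectors in the arc. It also follows that $\nu$ is uniformly integrable. By (\ref{mom}) and the Cauchy--Schwarz inequality, so are the sums of $|y_l|$ and $y_l^2$ over the arc. Events of vanishing probability may therefore be discarded in the expectations below.

Finitely many $\xi_l$ can be generated by orthonormalizing independent standard complex Gaussian vectors $g_l$. Then $y_l=N^{-1/2}\langle g_l,Y^{1/2}AY^{1/2}g_l\rangle+o(1)$ in probability. By (\ref{traces}) and Lyapunov's theorem, given $\nu'$, the $y_l$ in the arc are asymptotically independent centered Gaussians of variance $\tau(A\,\mathcal GA)$. Consequently,
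\begin{equation}
\limsup_{N\to\infty}\E\left[\Big|\frac1L\sum_{\rm arc}y_l\Big|+\Big|\frac1L\sum_{\rm arc}y_l^2-\tau(A\,\mathcal GA)\Big|\right]=O(L^{-1/2}),  \label{lln}
\end{equation}
with a constant independent of $L$.

The fourth step decouples the arc from the rest of the spectrum. Let $P$ be the spectral projector of $U$ for the arc. Condition on $B$, on the eigenvalues of $U$, and on its eigenprojectors outside the arc. We show that, with probability tending to $1$, the basis $(u_l)$ of the range of $P$, modulo phases, has conditional density $1+o(1)$ relative to the uniform law.

Equations (\ref{US}) and (\ref{H}), with $(C-i)^{-1}=(W^*-1)/2i$, give
\[
K\equiv(U-S)^{-1}=A_0+A_1W^*A_1,
\]
where $A_0$ and $A_1$ are bounded functions of $U_B$. Given $B$ and the $\alpha_l$, the entry $\langle\eta_l,K\eta_{l'}\rangle$ is thus an $O(1)$-Lipschitz function of the Haar basis $(\xi_l)$. Its mean is zero for $l\ne l'$, as one sees by changing the phase of $\xi_l$. The means of two diagonal entries in the arc differ by $O(1/N)$, since exchanging $\xi_l$ and $\xi_{l'}$ changes $W$ by $O(1/N)$. By (\ref{conc}) and (\ref{loc}), with probability tending to $1$, $PKP$ is a multiple of $P$ up to $\tilde O(N^{-1/2})$. Any rotation of the basis $(u_l)$ changes $U$ by a traceless matrix $\Delta=P\Delta P$ of norm $O(1/N)$. The resulting change in $\ln|\det(U-S)|^{-2N}$ is
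\[
-2N\,{\rm Re}\tr(K\Delta)+O(\nu/N)=\tilde O(N^{-1/2}).
\]
Under Haar measure the conditional law is exactly uniform, so the assertion follows.

We can now prove that, for observables $A$ and $A'$,
\begin{equation}
\tr(A'\bar A)-\tau(A'\,\mathcal GA)\to0,\qquad\tr(A'\bar AA'\bar A)\to0\qquad\text{in }L^1 .  \label{two}
\end{equation}
A spectral average $N^{-1}\sum_j$ is the mean of $L^{-1}\sum_{\rm arc}$ over all rotations of the arc, and these rotated sums have the same law. It therefore suffices to estimate one arc. Since $\tr(A\bar A)=N^{-1}\sum_jy_j^2$, the first limit follows from (\ref{lln}) by letting $L\to\infty$ and polarizing.

For the second limit, write the trace as $N^{-1}\sum_jy_j\langle u_j,\Theta u_j\rangle$, with $\Theta=\sum_iy_iA'u_iu_i^*A'$. Dropping from $\Theta$ the terms with $|y_i|>\Lambda$ costs $O(1/\Lambda)$ in $L^1$, by (\ref{mom}), and leaves a matrix of norm $O(\Lambda)$. We pass to one arc. The terms of $\Theta$ with $i$ in the arc may then be dropped too, because $\langle u_l,A'u_i\rangle=\tilde O(N^{-1/2})$ by (a) and (\ref{loc}). The remaining matrix $\Theta'$ is fixed by the conditioning of the fourth step. For a uniform unit vector $u$ in the range of $P$, $\langle u,\Theta'u\rangle$ has mean $\beta=\tr(P\Theta')/\nu$ and variance at most $\|\Theta'\|^2/(\nu+1)$. Hence
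\[
\E\sum_{\rm arc}\left(\langle u_l,\Theta'u_l\rangle-\beta\right)^2\le O(\Lambda^2)+o(1).
\]
We bound the contribution of $\beta$ by (\ref{lln}) and the rest by the Cauchy--Schwarz inequality. This gives $\limsup_N\E|\tr(A'\bar AA'\bar A)|=O(\Lambda^{-1}+\Lambda L^{-1/2})$. Letting $L\to\infty$ and then $\Lambda\to\infty$ completes the proof of (\ref{two}).

The fifth step concerns the current (\ref{IB}). Let $\psi$ be any deterministic unit vector and put $\rho=N\Pi(\psi\psi^*)$, so that $\rho-1$ is an observable. The vector $B_2\psi$ has the law of $\sum_a\|P_a\psi\|\,P_ag/\|P_ag\|$, where $g$ is a standard complex Gaussian vector independent of $U$. Thus, in law,
\[
NI=\sum_{a,b}s_as_b\langle P_ag,\Omega P_bg\rangle,\qquad\Omega=\rho^{1/2}\bar J\rho^{1/2},\qquad s_a=\sqrt{n_a}/\|P_ag\| .
\]
By (\ref{mom}) and H\"older's inequality, $\tr\bar J^2$ and $\tr(P_a\bar J)$ are bounded in every $L^q$; for the latter, use the observable $P_a-\tau(P_a)$. Each Gaussian form in the sum is then bounded in every $L^q$, while $s_a\to1$ in every $L^q$. Hence $\E(NI)^4=O(1)$ and $NI=\langle g,\Omega g\rangle+o(1)$.

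Given $U$, the form $\langle g,\Omega g\rangle$ is a sum of independent exponential variables weighted by the eigenvalues of $\Omega$. By (\ref{two}) and $\tr J\to0$, its mean and variance are
\begin{align}
\tr\Omega&=\tr J+\tr[(\rho-1)\bar J]=\langle\psi,(\Pi\mathcal GJ)\psi\rangle+o(1),\nonumber\\
\tr\Omega^2&=\tr\bar J^2+2\tr[(\rho-1)\bar J^2]+\tr[(\rho-1)\bar J(\rho-1)\bar J]=\tau(J\,\mathcal GJ)+o(1).  \label{mv}
\end{align}
The middle term in the second line is $O(N^{-1/2})$ by (\ref{mom}). Since $\|\Omega\|\to0$ in probability, Lyapunov's theorem shows that the conditional law of $NI$ is asymptotically Gaussian with this mean and variance. This holds for every sequence of vectors $\psi$, and hence uniformly in $\psi$.

The distribution over the basis $\psi_{\bf w}$ of a fiber is also self-averaging. For a bounded Lipschitz function $f$, the average of $f(NI)$ over this basis is an $O(\sqrt N\|\bar J\|)$-Lipschitz function of $B_2$. By (\ref{conc}), it differs from its conditional mean by $O(\|\bar J\|)$ in root mean square, and this tends to zero.

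The last step identifies the classical limits of the quantities in (\ref{mv}). Let ${\rm Op}$ be the linear map sending $e^{i(n_1x+n_2p)}$ to $E_{\bf n}$. Say that a sequence of matrices $A$ has \emph{symbol} $f$ if, for every $\epsilon>0$, some trigonometric polynomial $f_\epsilon$ satisfies $\|f-f_\epsilon\|_{L^2}<\epsilon$ and $\limsup_N\|A-{\rm Op}f_\epsilon\|_2<\epsilon$. Then $\tau(A)\to\langle f\rangle$. Bounded symbols of bounded sequences multiply, since $E_{\bf n}E_{\bf n'}=E_{\bf n+n'}+O(\hbar)$.

For Riemann integrable $f$, the matrices $f(\mathsf x)$ and $f(\mathsf p)$ have symbols $f(x)$ and $f(p)$, because the spectra of $\mathsf x$ and $\mathsf p$ equidistribute. The spectrum of $\mathsf x'$ also equidistributes, and $e^{i\mathsf x'}-e^{i\mathsf x}$ has rank at most $k$, so $f(\mathsf x')$ has symbol $f(x)$. Thus the symbol of $P_a$ is the indicator of a square of side $2\pi/k$, and $\Pi$ acts on symbols as the average $\pi_k$ over these squares. Next,
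\[
e^{iV(\mathsf x)/\hbar}e^{i\mathsf p}e^{-iV(\mathsf x)/\hbar}=e^{iF(\mathsf x)}e^{i\mathsf p}+O(\hbar),\qquad e^{iT(\mathsf p)/\hbar}e^{i\mathsf x}e^{-iT(\mathsf p)/\hbar}=e^{i\mathsf x}e^{iT'(\mathsf p)}+O(\hbar).
\]
Conjugation preserves products and $\|\cdot\|_2$, so $M_0^{\mp1}AM_0^{\pm1}$ has symbol $f\circ\Phi^{\pm1}$. Therefore $J$ has symbol $J_{\rm c}=F+p-p\circ\Phi$, with $p$ reduced to $[0,2\pi)$. Also, $\mathcal G$ acts on symbols as the operator $\mathcal G_{k,r}$ obtained by replacing $\mathcal E$ with $f\mapsto(\pi_kf)\circ\Phi$.

Assume that each of $N_1$ and $N_2$ either is fixed or tends to infinity, as can always be arranged along a subsequence. One has $\langle\psi_{\bf w},E_{\bf n}\psi_{\bf w}\rangle=e^{i{\bf n\cdot w}}$ if $N_1$ divides $n_1$ and $N_2$ divides $n_2$, and zero otherwise. Let $\mathcal P$ be the orthogonal projector onto the Fourier modes that satisfy this condition for all large $N$. If a Hermitian $A$ has symbol $f$, its diagonal elements in the basis $\psi_{\bf w}$ are asymptotically distributed as $(\mathcal Pf)({\bf z})$, with ${\bf z}$ uniform on the torus. For trigonometric polynomials this is a statement about Riemann sums. It extends to all symbols because the mean square of the diagonal elements is at most $\|A\|_2^2$.

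Let $\mu_N$ be the distribution of $NI({\bf w})$ over the whole Planck cell, for one realization of the disorder. Combining the last two steps and integrating over $\theta$, we find that $\mu_N$ converges weakly, in probability, to the law of
\begin{equation}
(\mathcal P\pi_k\mathcal G_{k,r}J_{\rm c})({\bf z})+\langle J_{\rm c}\,\mathcal G_{k,r}J_{\rm c}\rangle^{1/2}\,\zeta ,  \label{fixed}
\end{equation}
where $\zeta$ is a standard Gaussian independent of ${\bf z}$. Let $d$ be the quadratic Wasserstein distance, that is, the least root-mean-square difference between two variables with given laws. The bound $\E(NI)^4=O(1)$ upgrades the convergence to $\E\,d^2\to0$.

As $k\to\infty$, $\pi_k\to1$ strongly. Hence $\mathcal G_{k,r}$ tends strongly to the self-adjoint operator $\mathcal G_r=\sum_{t\in\mathbb Z}r^{2|t|}\mathcal U^t$, where $\mathcal Uf=f\circ\Phi$. On the unit circle, the function $(1-r^4)(1-z)/|1-r^2z|^2$ has modulus at most $4$ and tends pointwise to zero as $r\to1$. By the spectral theorem, $\mathcal G_r(1-\mathcal U)\to0$ strongly. We may therefore replace $J_{\rm c}$ by $F$ in (\ref{fixed}) in this limit. Finally, (\ref{D}) states that $\sum_t\langle F\,\mathcal U^tF\rangle$ is Ces\`aro summable to $2D$. It is then Abel summable to the same value, so $\langle F\,\mathcal G_rF\rangle\to2D$.

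We have thus proved the main result. \emph{For every system satisfying (\ref{D}), quantized as in (\ref{M}),}
\begin{equation}
\lim_{r\to1}\limsup_{k\to\infty}\limsup_{N\to\infty}\ \E\,d\Big(\mu_N,\ {\rm Law}\big[G_r({\bf z})+\sqrt{2D}\,\zeta\big]\Big)^2=0,\qquad G_r=\sum_{t\in\mathbb Z}r^{2|t|}\,\mathcal P(F\circ\Phi^t).  \label{main}
\end{equation}
In particular, in the same limit and in mean square over the disorder,
\begin{equation}
N\Delta I-\sqrt{2D+\langle G_r^2\rangle}\to0 .  \label{var}
\end{equation}
The disorder has no classical effect in this limit. Indeed, $\|B_i^*AB_i-A\|_2\le2\|A-\Pi A\|_2$ and $\E\|Q-1\|_2^2\to0$. Hence $\E\|M^*AM-M_0^*AM_0\|_2\to0$ for each $A=E_{\bf n}$. By a diagonal argument, there are sequences $k_N\to\infty$ and $r_N\to1$ along which this property, (\ref{main}), and (\ref{var}) all hold as $N\to\infty$.

Three cases show how the memory term $G_r$ depends on the cell.

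(i) If $N_1,N_2\to\infty$, at any relative rate, then $\mathcal Pf=\langle f\rangle$ and $G_r=0$. The limit law is Gaussian and $N^2(\Delta I)^2\to2D$. This is Rel. (\ref{dana}) with prefactor exactly $1$.

(ii) For momentum combs, $\mathcal P$ is the average over $x$. Suppose that $V$ is even. The involution $\iota(x,p)=(T'(p)-x,p)$ then satisfies $\iota\Phi\iota=\Phi^{-1}$ and $F\circ\Phi^{-1}=-F\circ\iota$, and it preserves averages over $x$. So $\mathcal P(F\circ\Phi^{-t-1})=-\mathcal P(F\circ\Phi^t)$, and $G_r=(1-r^2)\sum_{t\ge0}r^{2t}\mathcal P(F\circ\Phi^t)$. This tends to zero in $L^2$, since $\Delta p_s/s\to0$ by (\ref{D}). The Gaussian law (\ref{dana}) holds again, now because of the symmetry. This is consistent with the observation in Ref. \cite{d08} that square cells and momentum combs agree especially well in the symmetric model.

(iii) For position combs, $\mathcal P$ is the average over $p$, so $\mathcal PF=F$ and $\langle FG_r\rangle\to2D$. The Cauchy--Schwarz inequality gives
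\begin{equation}
\liminf_{r\to1}\left[2D+\langle G_r^2\rangle\right]\ge2D\left(1+D/D_{\rm ql}\right).  \label{pos}
\end{equation}
Relation (\ref{dana}) therefore fails for this cell whenever $D>0$. If $D\ge D_{\rm ql}$, the variance is at least \emph{twice} the predicted one.

In conclusion, for the quantizations (\ref{M}), the ratchet current over maximally uniform states has two parts of order $\hbar$. One is Gaussian and depends only on $D$. The other is the classical momentum transfer, summed over the past and the future, of the ensemble on which the initial state concentrates. It is akin to the velocity--intensity correlations of Ref. \cite{tom}, and it can survive only if one side of the Planck cell stays macroscopic. The proof of (\ref{main}) uses the disorder in an essential way. Although classically invisible, this disorder mixes many quasienergy levels and scrambles the initial state inside each box. The initial scrambling is not needed for the shape-averaged variance: with $B_2$ omitted, (\ref{sum}) and (\ref{two}) still give $2D/N^2$ asymptotically. We give no rate for $k_N$ and $r_N$, and whether (\ref{main}) holds for the unperturbed operator $\hat U$ remains open. The sum rule (\ref{sum}) and the inequality (\ref{nogo}) apply to that operator directly.

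\begin{thebibliography}{99}
\bibitem{hr} H. Schanz, M.-F. Otto, R. Ketzmerick, and T. Dittrich, Phys. Rev. Lett. \textbf{87}, 070601 (2001); H. Schanz, T. Dittrich, and R. Ketzmerick, Phys. Rev. E \textbf{71}, 026228 (2005).
\bibitem{gb} J. Gong and P. Brumer, Phys. Rev. Lett. \textbf{97}, 240602 (2006).
\bibitem{d08} I. Dana, arXiv:0810.1831.
\bibitem{zak} J. Zak, Phys. Rev. Lett. \textbf{19}, 1385 (1967).
\bibitem{d10} I. Dana, Phys. Rev. E \textbf{81}, 036210 (2010), arXiv:1003.2995.
\bibitem{fp} M. Feingold and A. Peres, Phys. Rev. A \textbf{34}, 591 (1986); B. Eckhardt \emph{et al.}, Phys. Rev. E \textbf{52}, 5893 (1995); A. Lakshminarayan, N. R. Cerruti, and S. Tomsovic, arXiv:chao-dyn/9906009.
\bibitem{tom} S. Tomsovic, Phys. Rev. Lett. \textbf{77}, 4158 (1996); A. Lakshminarayan, N. R. Cerruti, and S. Tomsovic, arXiv:nlin/0006008.
\bibitem{ces} G. Cipolloni, L. Erd\H{o}s, and D. Schr\"oder, arXiv:2103.06730.
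\bibitem{shou} L. Shou, arXiv:2510.08321.
\bibitem{elm} T. M. Elgindi, K. Liss, and J. C. Mattingly, arXiv:2304.05374, Theorem 2.
\bibitem{wf} W. K. Wootters and B. D. Fields, Ann. Phys. (N.Y.) \textbf{191}, 363 (1989).
\bibitem{mm} E. S. Meckes and M. W. Meckes, Electron. Commun. Probab. \textbf{18}, no. 78 (2013).
\bibitem{br} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (AMS, Providence, 1963); P. W. Brouwer, Phys. Rev. B \textbf{51}, 16878 (1995). The equivalence of the Poisson kernel and the Lorentzian ensemble used in (\ref{H}) goes back to these works.
\bibitem{jrw} R. Jozsa, D. Robb, and W. K. Wootters, Phys. Rev. A \textbf{49}, 668 (1994).
\end{thebibliography}

\end{document}
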